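\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\varepsilon}

\begin{document}
\title[Conditioned walks in rough and moving domains]{Local limit theorems for conditioned random walks\\ in rough and moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice random walk in $\R^d$ killed when it leaves a domain. We show that its transition probability is approximated by the Dirichlet heat kernel times one boundary factor for each endpoint, uniformly in both endpoints and up to the boundary. For centered walks we prove this in every unbounded non-tangentially accessible domain, under a moment condition that is optimal in convex cones of exponent larger than $2$. We also prove it in Lipschitz domains that vary in time, with no regularity in time. Under Cram\'er's condition this yields a uniform local limit theorem in the large deviation range, in particular in every convex cone. The results extend the one-dimensional heat kernel approximation of Grama and Xiao and answer three questions of Raschel and Tarrago.
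\end{abstract}
\maketitle

\section{Introduction}

Let $S_n=X_1+\dots+X_n$ be a random walk whose increments are independent copies of a vector $X$ in $\R^d$. In this section $X$ is $\mathbb Z^d$-valued and aperiodic, and for the moment it is centered with identity covariance. For a domain $D$ and $x\in D$ put $\tau_x=\inf\{k\ge1:x+S_k\notin D\}$. Our subject is the probability
\begin{equation}\label{object}
\PP(x+S_n=y,\ \tau_x>n),
\end{equation}
where $x$ and $y$ may depend on $n$ and may lie close to $\partial D$.

On the half-line, different formulas for \eqref{object} were found for different ranges of $x$ and $y$; see Caravenna \cite{Ca}, Vatutin and Wachtel \cite{VW} and Doney \cite{Do}. Grama and Xiao \cite{GX} showed that, given $2+\delta$ moments, they are instances of one uniform approximation. Its main term can be written as
\begin{equation}\label{oned}
\frac{V(x)}{x}\,\frac{\check V(y)}{y}\,\psi_n(x,y),
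\end{equation}
where $\psi_n$ is the Dirichlet heat kernel and $V,\check V$ are the harmonic functions of the killed walks $S_n$ and $-S_n$. Tarasov \cite{Ta} has since obtained higher order expansions.

Less is known when $d\ge2$. Denisov and Wachtel \cite{DW15,DW19} treated convex cones and starlike $C^2$ cones, with $x$ fixed and $y$ either fixed or at distance of order $\sqrt n$ from the boundary. A non-lattice version is due to Pham, Peign\'e and Son \cite{PPS}. Raschel and Tarrago \cite{RT} let $y$ approach the boundary of a convex cone, with $x$ fixed and $|y|=O(\sqrt n)$; see also \cite{DRTW}. They needed more than $p+2$ moments, where $p$ is the exponent of the cone, and their formula has an implicit factor in place of $\check V(y)$. They raised three problems: to lower the order of the moment to $p$, to identify that factor uniformly in $y$, and to prove a local limit theorem in the large deviation regime. In Lipschitz domains, under strong moment assumptions, Varopoulos \cite{Va03,Va14} obtained a comparison with Brownian motion which is accurate for points far from the boundary. Mustapha and Sifi \cite{MS} constructed the harmonic function there for walks of finite range.

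We show that \eqref{oned} is a case of a general rule. Let $D$ be an unbounded non-tangentially accessible (NTA) domain. It need not be homogeneous, convex or starlike, and its boundary may be fractal. Let $h$ be its positive harmonic function vanishing on $\partial D$. Theorem \ref{T1} states that, uniformly in $x,y\in D\cap\mathbb Z^d$,
\begin{equation}\label{intro1}
\PP(x+S_n=y,\ \tau_x>n)=\frac{V(x)}{h(x)}\,\frac{\check V(y)}{h(y)}\,\psi_n(x,y)+o(n^{-d/2})\,U_n(x)U_n(y).
\end{equation}
Here $U_n(x)$ is of the order of the probability that Brownian motion survives until time $n$, when started near $x$ at distance at least of order one from $\partial D$. In convex cones our moment condition is the one in \cite{DW15}, and \eqref{intro1} settles the first two problems of \cite{RT}.

For the third problem we let the domain move, since a bridge of slope $v$ sees the domain travel with velocity $-v$. Theorem \ref{T2} gives the heat kernel approximation for Lipschitz domains that depend on time in an arbitrary way, provided they contain two parabolic arcs issued from the endpoints. As a consequence (Theorem \ref{T3}), in a convex cone and under Cram\'er's condition,
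\begin{equation}\label{intro2}
\PP(\tau_x>n\mid x+S_n=y)=\big(\Theta(x)\check\Theta(y)+O(n^{-\kappa})\big)\,\pi_n .
\end{equation}
This is uniform over all $x,y$ in the cone whose slope $(y-x)/n$ lies in a given compact set of attainable means. The number $\pi_n$ is the survival probability of a Brownian bridge. The bounded factors $\Theta,\check\Theta$ depend on the slope, are determined near the endpoints, and tend to $1$ away from the boundary. The slope may point into the cone, out of it or along a face. For earlier one-dimensional results on large deviations and moving barriers see \cite{Bo,DSW}, and for walks with drift in cones see \cite{Du}.

The proofs have two parts. First we prove a conditioned central limit theorem that is uniform in the starting point. As in \cite{DW15} we use a strong approximation, but we apply it on each block of a geometric time grid. We follow two quantities, a mass that Brownian motion would conserve and a heavier mass that controls the coupling errors. Each bounds the next value of the other, and Gronwall's lemma closes the estimate. Then we pass to the local theorem by cutting the path into three segments, as in \cite{GX}. In fixed domains the Brownian estimates come from Gyrya and Saloff-Coste \cite{GS}. In moving domains we derive them from monotonicity, the Cameron--Martin formula and a contraction argument. The last is adapted from Hairer and Mattingly's proof of Harris' theorem \cite{HM}; see \cite{CV} for related criteria for killed chains.

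Section \ref{S2} collects background. Sections \ref{S3} and \ref{S4} state the results, Section \ref{S5} contains the common tools, and Sections \ref{S6} and \ref{S7} give the proofs. Our local theorems concern lattice walks only, and we do not try to optimize the exponents in the error terms.

The letters $c,C,\kappa$ denote positive constants that may change from line to line, and $f\asymp g$ means $cf\le g\le Cf$. We write $\bar B(z,r)$ for a closed ball, $\delta(x)=\operatorname{dist}(x,\partial D)$, and $\mu(F)=\int F\,d\mu$.

\section{Notation and background results}\label{S2}

Except in Section \ref{S42}, $X$ is centered with invertible covariance matrix $\Sigma$. Let $B_t$ be a Brownian motion with covariance $\Sigma$, and $\phi_t$ the density of $B_t$. We call $X$ \emph{$(\Lambda,a)$-lattice} if $X\in a+\Lambda$ almost surely, where $\Lambda$ is a lattice of rank $d$ generated by the differences of the atoms of $X$. Its covolume is denoted by $\hbar$. A check, as in $\check\tau_y$ or $\check V$, refers to the walk $-S_n$.

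An unbounded domain $D\ne\R^d$ is \emph{NTA} if for some $M$:
\begin{itemize}
\item[(D1)] any $x,y\in D$ are joined in $D$ by a curve of length at most $M|x-y|$, each point $z$ of which satisfies $\delta(z)\ge M^{-1}\min(|z-x|,|z-y|)$;
\item[(D2)] for all $\zeta\in\partial D$ and $r>0$, the set $\bar B(\zeta,r)\setminus D$ contains a ball of radius $r/M$.
\end{itemize}
Examples are convex cones, Lipschitz cones and epigraphs of Lipschitz functions. The class is invariant under invertible linear maps, so we take $\Sigma=I$ in the rest of this section and in Sections \ref{S3} and \ref{S6}.

Let $\psi_t(x,y)$ be the transition density of $B$ killed on leaving $D$, and $H_t(x)=\int_D\psi_t(x,y)\,dy$. There is a positive harmonic function $h$ on $D$ vanishing continuously on $\partial D$, unique up to a factor. Put
\[
h_r(x)=\sup_{D\cap\bar B(x,r)}h,\qquad \hat\psi_t(x,y)=\frac{\psi_t(x,y)}{h(x)h(y)},\qquad
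\mathcal N^c_t(x,y)=\frac{e^{-c|x-y|^2/t}}{t^{d/2}h_{\sqrt t}(x)h_{\sqrt t}(y)}.
\]

\begin{theorem}[{\cite[Chapters 4 and 5]{GS}}]\label{GSthm}
There is $\alpha\in(0,1]$ such that, for all $r,t>0$ and $x,x',y\in D$ with $|x-x'|\le\sqrt t$,
\begin{gather*}
h_{2r}(x)\le Ch_r(x),\qquad H_t(x)\asymp h(x)/h_{\sqrt t}(x),\qquad c\,\mathcal N^C_t\le\hat\psi_t\le C\mathcal N^c_t,\\
t|\partial_t\hat\psi_t|\le C\mathcal N_t^c,\qquad
|\hat\psi_t(x,y)-\hat\psi_t(x',y)|\le C(|x-x'|/\sqrt t)^\alpha\mathcal N^c_t(x,y).
\end{gather*}
\end{theorem}

By the boundary H\"older estimate that follows from (D2) (see \cite{JK}) and the interior gradient bound, after decreasing $\alpha$ we also have
\begin{equation}\label{holderh}
|h(x)-h(x')|\le C(|x-x'|/r)^\alpha h_r(x),\qquad |x-x'|\le r.
\end{equation}
We fix a \emph{growth exponent} of $D$, that is, a number $p>0$ such that
\begin{equation}\label{growth}
h_R(x)\le C(R/r)^ph_r(x),\qquad x\in D,\quad 0<r\le R.
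\end{equation}
One exists by the doubling property. Since $h$ grows polynomially, optional stopping gives $\int\psi_t(x,y)h(y)\,dy=h(x)$.

Suppose that $D+K\subset D$ for an open convex cone $K$ whose harmonic function is homogeneous of degree $p$. Then $p$ is a growth exponent of $D$. Indeed, for a unit vector $u\in K$, comparison with $x+K$ gives $H_{R^2}(x+ru)\ge c(r/R)^p$, and \eqref{growth} follows from Theorem \ref{GSthm}. In particular, the usual exponent of a convex cone is a growth exponent.

\section{Conditioned local limit theorems in fixed domains}\label{S3}

\subsection{Main result}
In this section $D$ is an unbounded NTA domain with growth exponent $p$, and
\begin{equation}\label{mom}
\E X=0,\qquad \Sigma=I,\qquad \E|X|^q<\infty\quad\text{for some } q>2\text{ with } q\ge p.
\end{equation}
Set $U_n(x)=h_1(x)/h_{\sqrt n}(x)$ and
\[
V(x)=\lim_{n\to\infty}\E\big(h(x+S_n);\ \tau_x>n\big).
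\]
The existence of this limit is part of Theorem \ref{T0}. We write $\ee_n$ for a sequence that depends only on $D$ and the law of $X$, tends to $0$, and is $O(n^{-\kappa})$ if $q>p$.

\begin{theorem}\label{T1}
Assume \eqref{mom} and let $X$ be $(\Lambda,a)$-lattice. For all $n\ge1$ and $x,y\in D$ with $y-x\in na+\Lambda$,
\[
\Big|\PP(x+S_n=y,\ \tau_x>n)-\hbar\,V(x)\check V(y)\,\hat\psi_n(x,y)\Big|\le\ee_n\frac{U_n(x)U_n(y)}{n^{d/2}}.
\]
\end{theorem}

The integral version needs no lattice assumption.

\begin{theorem}\label{T0}
Assume \eqref{mom}. The limit $V$ exists, satisfies $V(x)=\E(V(x+X);\,x+X\in D)$, and
\begin{equation}\label{Vh}
|V(x)-h(x)|\le C(1+\delta(x))^{-\kappa}h_1(x),\qquad x\in D.
\end{equation}
For all $n\ge1$, $x\in D$, and $F:D\to[-1,1]$ with Lipschitz constant at most $n^{-1/2}$,
\begin{equation}\label{CLT}
\Big|\E\big(F(x+S_n);\ \tau_x>n\big)-\frac{V(x)}{h(x)}\int_D\psi_n(x,y)F(y)\,dy\Big|\le\ee_nU_n(x).
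\end{equation}
\end{theorem}

For $D=(0,\infty)$ we have $h(x)=x$ and $U_n(x)\asymp\min(1,(1+x)/\sqrt n)$, so we recover \eqref{oned} with a polynomial rate.

\subsection{Equivalence results}
The lower bound on $\hat\psi_n$ in Theorem \ref{GSthm} turns Theorem \ref{T1} into an equivalence.

\begin{corollary}
Under the assumptions of Theorem \ref{T1}, there is a sequence $\lambda_n\to\infty$ such that, for every $c_0>0$,
\[
\PP(x+S_n=y,\ \tau_x>n)\sim\hbar\,V(x)\check V(y)\,\hat\psi_n(x,y),
\]
uniformly over $y-x\in na+\Lambda$ with $|x-y|\le\lambda_n\sqrt n$, $V(x)\ge c_0h_1(x)$ and $\check V(y)\ge c_0h_1(y)$. If $q>p$, one can take $\lambda_n=c\sqrt{\log n}$.
\end{corollary}

By \eqref{Vh} and Harnack's inequality, $V\ge c_0h_1$ at all points far enough from $\partial D$. Some condition is needed closer to $\partial D$, because the walk may be unable to leave a corner. In a convex cone with $\PP(X\in D)>0$, harmonicity extends the bound to all of $D$.

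In a convex cone of exponent $p$, one has $\hat\psi_n(x,y)\sim\varkappa n^{-p-d/2}e^{-|y|^2/(2n)}$ for $|x|=o(\sqrt n)$ and $|y|=O(\sqrt n)$, where $\varkappa>0$ is a constant \cite[Lemma 18]{DW15}. So, uniformly in this range,
\[
\PP(x+S_n=y,\ \tau_x>n)=\frac{\hbar\varkappa}{n^{p+d/2}}\Big(V(x)\check V(y)e^{-|y|^2/(2n)}+o\big(h_1(x)h_1(y)\big)\Big).
\]
This is the statement asked for in \cite{RT}.

When $p>2$, the order $q=p$ cannot be lowered, for the reason noted in \cite{DW15}. Let $2<q<q'<p$ and $u\in D\cap\Lambda$. Take a law with $q$ moments and $\PP(X=2^ju)\ge c2^{-jq'}$ for large $j$. For $n=4^j$, with probability at least $cn^{-q'/2}$ the walk begins with this jump, survives, and ends within distance $C\sqrt n$ of $x$. Thus \eqref{object} exceeds $cn^{-(q'+d)/2}$ for some $y$. For fixed $x$, the conclusion of Theorem \ref{T1} together with \eqref{Vh} would make it $O(n^{-(p+d)/2})$.

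\section{Moving domains and large deviations}\label{S4}

\subsection{Main result}
Let $\Omega$ be a Borel subset of $[0,n]\times\R^d$ with time sections $\Omega_t$. Its heat kernel $\psi^\Omega(s,z;t,w)$ is $\phi_{t-s}(w-z)$ times the probability that the Brownian bridge from $(s,z)$ to $(t,w)$ lies in $\Omega_u$ for all $u\in[s,t]$.

Fix $e\in\R^d$ with $|e|\ge2$, and let $\Gamma$ be the convex cone $\bigcup_{\lambda\ge0}\bar B(\lambda e,\lambda)$. We call $(\Omega,x,y)$ \emph{admissible} if $|x-y|\le|e|\sqrt n$ and, for all $t\in[0,n]$:
\begin{itemize}
\item[(M1)] $\Omega_t+\Gamma\subset\Omega_t$;
\item[(M2)] $x+\sqrt t\,e\in\Omega_t$ and $y+\sqrt{n-t}\,e\in\Omega_t$;
\item[(M3)] $\Omega_k+e\subset\Omega_t$ for $k=\lfloor t\rfloor$ or for $k=\lceil t\rceil$.
\end{itemize}
Condition (M1) says that each section is a Lipschitz epigraph, or all of $\R^d$. Condition (M3) does not restrict the sets seen by the walk: any sequence $(\Omega_k)$ satisfying (M1) and (M2) is extended admissibly by $\Omega_t=\Omega_{\lfloor t\rfloor}\cup\Omega_{\lceil t\rceil}$. For $d=1$ this allows every barrier below the two parabolas. For $1\le m\le n$ define
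\[
\Theta_m=\frac{\PP(x+S_k\in\Omega_k,\ k\le m)}{\PP(x+e+B_t\in\Omega_t,\ t\le m)},\qquad
\check\Theta_m=\frac{\PP(y-S_k\in\Omega_{n-k},\ k\le m)}{\PP(y+e+B_t\in\Omega_{n-t},\ t\le m)}.
\]

We need uniformity in the law of $X$. A class of centered $(\Lambda,a)$-lattice laws, with $\Lambda$ fixed, is \emph{regular of order $q$} if $\E|X|^q$ and $\|\Sigma^{-1}\|$ are bounded on it, and $|\E e^{i\theta\cdot X}|$ is uniformly bounded away from $1$ when $\theta$ stays away from the dual lattice $2\pi\Lambda^*$. A single lattice law with $q$ moments forms such a class.

\begin{theorem}\label{T2}
For every $M$ there is $q=q(d,e,M)>2$ with the following property. For every regular class of order $q$ in which $M^{-1}I\le\Sigma\le MI$, there are $C,\kappa,n_0$ such that, for all laws in the class, $n\ge n_0$, admissible $(\Omega,x,y)$ with $y-x\in na+\Lambda$, and $1\le m\le n$,
\[
\left|\frac{\PP(x+S_n=y,\ x+S_k\in\Omega_k\text{ for all }k\le n)}{\hbar\,\psi^\Omega(0,x+e;\,n,y+e)}-\Theta_m\check\Theta_m\right|\le Cm^{-\kappa}.
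\]
Moreover $\Theta_m\le C$ and $|\Theta_m-\Theta_{m'}|\le Cm^{-\kappa}$ for $m\le m'\le n$, and likewise for $\check\Theta$.
\end{theorem}

Since $m$ may grow as slowly as we wish, the law of the increments matters only through its covariance, its lattice, and the first and last few steps.

\subsection{The large deviation range}\label{S42}
Let $X$ be $(\Lambda,a)$-lattice, not necessarily centered. Let $\mathcal O$ be the interior of the set where $\mathcal L(\theta)=\log\E e^{\theta\cdot X}$ is finite, and $\mathcal K$ a compact subset of $\nabla\mathcal L(\mathcal O)$. If $X$ is bounded, $\mathcal K$ is any compact subset of the interior of the convex hull of its support. For $v=\nabla\mathcal L(\theta)\in\mathcal K$, let $\PP_v$ be the exponentially tilted law, under which $X$ has mean $v$ and covariance $\Sigma_v$. Put $I(v)=\theta\cdot v-\mathcal L(\theta)$, and let $B^v$ be a Brownian motion with covariance $\Sigma_v$.

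Let $D$ be a domain with $D+\Gamma_0\subset D$ for some nonempty open convex cone $\Gamma_0$. Fix $e$ with $|e|\ge2$ and $\bar B(e,1+|v|)\subset\Gamma_0$ for all $v\in\mathcal K$. Let $\pi^v_n(x,y)$ be the probability that the bridge of $B^v$ from $x$ to $y$ in time $n$ stays in $D$, and set
\[
\Theta^v_m(x)=\frac{\PP_v(\tau_x>m)}{\PP(x+e+tv+B^v_t\in D,\ t\le m)},\qquad
\check\Theta^v_m(y)=\frac{\PP_v(\check\tau_y>m)}{\PP(y+e-tv+B^v_t\in D,\ t\le m)}.
\]

\begin{theorem}\label{T3}
Let $x,y\in D$ satisfy $y-x\in na+\Lambda$, $v=(y-x)/n\in\mathcal K$ and
\begin{equation}\label{segment}
x+tv+\sqrt{\min(t,n-t)}\,e\in D,\qquad 0\le t\le n.
\end{equation}
This last condition always holds if $D$ is convex. Uniformly over all such $x,y$, all $n\ge n_0$ and $1\le m\le n$,
\[
\PP(x+S_n=y,\ \tau_x>n)=\frac{\hbar\,e^{-nI(v)}}{\sqrt{(2\pi n)^{d}\det\Sigma_v}}\ \pi^v_n(x+e,y+e)\Big(\Theta^v_m(x)\check\Theta^v_m(y)+O(m^{-\kappa})\Big).
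\]
Moreover $\Theta_m^v(x)\le C$ and $|\Theta^v_m(x)-1|\le C\min(m,\delta(x))^{-\kappa}$. If $\PP(X\in\Gamma_0)>0$, then $\Theta^v_m(x)\ge c$. The same holds for $\check\Theta^v_m(y)$, with $-X$ in place of $X$.
\end{theorem}

The first factor on the right is $\PP(x+S_n=y)(1+O(n^{-\kappa}))$, so $m=n$ gives \eqref{intro2}. In a convex cone that contains an atom of $X$ and an atom of $-X$, the formula is an equivalence for all endpoints with slope in $\mathcal K$.

\section{Auxiliary statements}\label{S5}

Throughout this section $\E|X|^q<\infty$ with $q>2$. All constants are uniform over a regular class of order $q$.

\subsection{Local limit theorem and coupling}
In the lattice case, the usual Fourier proof of the local limit theorem (see \cite[Chapter 5]{BR}) gives
\begin{equation}\label{LLT}
\sup_{z\in na+\Lambda}|\PP(S_n=z)-\hbar\phi_n(z)|\le Cn^{-d/2-\kappa}.
\end{equation}

\begin{lemma}\label{couple}
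There is $\kappa_0\in(0,1/2)$ such that, for each $n$, the walk and $B$ can be coupled so that the event
\[
\mathcal G=\big\{|S_k-B_t|\le n^{1/2-\kappa_0}\text{ whenever }k,t\in[0,n],\ |k-t|\le1\big\}
\]
satisfies $\PP(\mathcal G^c)\le Cn^{-\kappa_0}$. With $\xi=1+(|S_n|+|B_n|)/\sqrt n$, every event $E$ satisfies
\begin{equation}\label{UI}
\E(\xi^q;E)\le C\big(\PP(E)^{1/2}+n^{1-q/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem 4]{GZ} there is a coupling with $\E\max_{k\le n}|S_k-B_k|^q\le Cn$, where $C$ depends only on $d$, $q$, $\E|X|^q$ and $\|\Sigma^{-1}\|$. Markov's inequality and Gaussian tails give the first claim. Next write $S_n=S'+S''$, where $S'$ is the centered sum of the increments of norm at most $\sqrt n$. Rosenthal's inequality gives $\E|S'|^{2q}\le Cn^q$ and $\E|S''|^q\le Cn$. Apply the Cauchy--Schwarz inequality to the terms containing $S'$ and $B_n$.
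\end{proof}

\subsection{From integral to local theorems}
Let $X$ be $(\Lambda,a)$-lattice and $\Omega\subset[0,n]\times\R^d$ a Borel set. Fix points $x,y,x',y'$ with $y-x\in na+\Lambda$. Let $\mu_k$ be the law of $x+S_k$ restricted to the event $\{x+S_j\in\Omega_j,\ 0\le j\le k\}$. Let $\beta_t$ be the law of $x'+B_t$ restricted to $\{x'+B_u\in\Omega_u,\ 0\le u\le t\}$. Define $\check\mu_k$ and $\check\beta_t$ in the same way from $y-S_k$, $y'+B_t$ and the sets $\Omega_{n-t}$.

\begin{lemma}\label{glue}
Let $U,\check U,\Theta,\check\Theta,\ee\ge0$. Suppose that for all integers $k\in[n/8,n]$, $\ell\in[1,n]$ and all functions $F=\ell^{d/2}\phi_\ell(\cdot-w)$, $w\in\R^d$,
\[
\mu_k(1)+\Theta\beta_k(1)\le U,\qquad |\mu_k(1)-\Theta\beta_k(1)|\le\ee U,\qquad |\mu_k(F)-\Theta\beta_k(F)|\le\ee\sqrt{n/\ell}\,U,
\]
and that the same holds with checks. If $\ee+1/n$ is small enough, then
\[
\big|\mu_n(\{y\})-\hbar\,\Theta\check\Theta\,\psi^\Omega(0,x';n,y')\big|\le C(\ee+1/n)^\kappa n^{-d/2}U\check U.
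\]
\end{lemma}

\begin{proof}
Let $\ell\le n/6$ be a positive integer and $\theta=\ell/n$. By the pigeonhole principle there is $k\in[n/3,n/2]$ with $\Theta(\beta_k(1)-\beta_{k+\ell}(1))\le C\theta U$. Then $\mu_k(1)-\mu_{k+\ell}(1)\le C(\theta+\ee)U$. Put $k'=n-k-\ell\ge n/3$. Time reversal gives
\[
\mu_n(\{y\})=\sum_w\mu_{k+\ell}(\{w\})\,\check\mu_{k'}(\{w\}).
\]
Ignoring the killing in the last half of the $k'$ steps and using \eqref{LLT}, we get $\check\mu_{k'}(\{w\})\le Cn^{-d/2}\check U$. The convolution of $\mu_k$ with the law of $S_\ell$ exceeds $\mu_{k+\ell}$ by a positive measure of mass $\mu_k(1)-\mu_{k+\ell}(1)$. Hence
\[
\mu_n(\{y\})=\iint\PP(S_\ell=w-z)\,\mu_k(dz)\check\mu_{k'}(dw)+O\big((\theta+\ee)n^{-d/2}U\check U\big).
\]
The same argument for Brownian motion gives
\[
\Theta\check\Theta\,\psi^\Omega(0,x';n,y')=\Theta\check\Theta\iint\phi_\ell(w-z)\,\beta_k(dz)\check\beta_{k'}(dw)+O(\theta n^{-d/2}U\check U).
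\]
In the first integral, replace $\PP(S_\ell=w-z)$ by $\hbar\phi_\ell(w-z)$, then $\mu_k$ by $\Theta\beta_k$, and then $\check\mu_{k'}$ by $\check\Theta\check\beta_{k'}$. The total error is at most
\[
C\big(\theta+\theta^{-d/2}(\theta n)^{-\kappa}+\ee\theta^{-(d+1)/2}\big)n^{-d/2}U\check U .
\]
Choose $\theta$ of the order of a small power of $\ee+1/n$.
\end{proof}

\subsection{The time grid}
For an integer horizon $N\ge16$, let $t_k=4^k$ for $0\le k<K$ and $t_K=N$, where $K$ is determined by $4\le N/t_{K-1}<16$. Put $r_k=\sqrt{t_k}$. Then $2\le r_{k+1}/r_k\le4$, and the $k$-th block $[t_k,t_{k+1}]$ has length between $3r_k^2$ and $15r_k^2$. We use Gronwall's lemma in this form: if $0\le u_k\le A+C\sum_{j<k}2^{-j\kappa}u_j$ for all $k$, then $u_k\le C'A$.

\section{Proofs for fixed domains}\label{S6}

Write $Q_nF(z)=\E(F(z+S_n);\,\tau_z>n)$ and $P_tF(z)=\int_D\psi_t(z,w)F(w)\,dw$. A positive function $W$ on $D$ is an \emph{$r$-weight} if
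\[
W(z')\le C(1+|z-z'|/r)^pW(z),\qquad z,z'\in D.
\]
A function $F$ is \emph{$(r,W)$-regular} if $|F|\le CW$ and $|F(z)-F(z')|\le C(|z-z'|/r)^\alpha W(z)$ for $|z-z'|\le r$. The constants in these definitions will always be uniform. By \eqref{growth} and \eqref{holderh}, $h_r$ is an $r$-weight and $h$ is $(r,h_r)$-regular.

\subsection{Estimates on one block}

\begin{lemma}\label{BM}
Let $W$ be an $r$-weight, $r^2\le t\le16r^2$ and $|G|\le W$. Then $\hat G=P_tG/h$ satisfies
\[
|\hat G|\le CW/h_r,\qquad |\hat G(z)-\hat G(z')|\le C(|z-z'|/r)^\alpha W(z)/h_r(z)\quad\text{for }|z-z'|\le r.
\]
In particular $P_tW\le ChW/h_r$, and $P_tG$ is $(r,W)$-regular.
\end{lemma}

\begin{proof}
We have $\hat G(z)=\int\hat\psi_t(z,w)h(w)G(w)\,dw$. Insert the bounds of Theorem \ref{GSthm} and use $h(w)\le h_{\sqrt t}(w)$. The last assertion follows with \eqref{holderh}.
\end{proof}

\begin{lemma}\label{block}
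Let $r\ge1$, $r^2\le n\le16r^2$, let $W$ be an $r$-weight and let $F$ be $(r,W)$-regular. Then
\[
Q_nW\le CP_nW+Cr^{-\kappa}W,\qquad |Q_nF-P_nF|\le Cr^{-\kappa}W.
\]
\end{lemma}

\begin{proof}
Since $Q_nW+P_nW\le CW$, we may assume that $r$ is large. Fix $z\in D$ and use Lemma \ref{couple}, with $\eta=n^{1/2-\kappa_0}$. Let $\sigma$ be the first time $z+B$ is within distance $\eta$ of $D^c$. Let $\sigma'$ be the first time its distance from $D$ exceeds $\eta$. On $\mathcal G$, both processes survive until time $n$ if $\sigma>n$, and both are killed by then if $\sigma'<n$. Put $s=\eta r$. The event $E$ that $\mathcal G$ fails or exactly one process survives satisfies
\[
E\subset\mathcal G^c\cup\{\sigma'-\sigma\ge s\}\cup\{n-s\le\sigma\le n\}.
\]

At time $\sigma$ the Brownian motion is within $\eta$ of a point $\zeta\in\partial D$. By (D2), for each $\rho\ge2M\eta$ and from any point of $\bar B(\zeta,\rho)$, it has probability at least $c$ of getting further than $\eta$ from $D$ before leaving $\bar B(\zeta,2\rho)$. Iterating over dyadic scales, it leaves $\bar B(\zeta,\rho)$ between times $\sigma$ and $\sigma'$ with probability at most $C(\eta/\rho)^\kappa$. It stays in that ball for time $s$ with probability at most $C\rho^2/s$. Taking $\rho=\eta^{1/2}s^{1/4}$ gives $\PP(\sigma'-\sigma\ge s)\le Cr^{-\kappa}$.

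Let $J=[n-s,n]$, and let $\PP_w$ refer to Brownian motion started at $w$. For $u\in[n/4,n/2]$ we have $\phi_u\le C\phi_{n/2}$, so the Markov property gives
\[
\PP_z(\sigma\in J)\le C\int\phi_{n/2}(w-z)\,\PP_w(\sigma+u\in J)\,dw.
\]
Averaging over $u$ yields $\PP_z(\sigma\in J)\le Cs/n$. Thus $\PP(E)\le Cr^{-\kappa}$.

By \eqref{UI}, the event $E$ contributes at most $CW(z)\E(\xi^p;E)\le Cr^{-\kappa}W(z)$ to each of $Q_nW$, $Q_nF$ and $P_nF$ at $z$. Off $E$, either both processes are killed or both survive and end within $\eta$ of each other. In the second case $W(z+S_n)\le CW(z+B_n)$ and $|F(z+S_n)-F(z+B_n)|\le C(\eta/r)^\alpha\xi^pW(z)$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T0}}
Fix $x\in D$ and a horizon $N\ge16$. Put $R=\sqrt N$ and
\[
W_r=h_r/h_R,\qquad 1\le r\le R.
\]
Then $W_r$ is an $r$-weight. For $|z-z'|\le R$ this follows from \eqref{growth} and $h_R(z)\asymp h_R(z')$. For $|z-z'|>R$ it follows from $W_r(z')\le1\le C(R/r)^pW_r(z)$.

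Let $|F|\le1$ have Lipschitz constant at most $1/R$, and set $F_t=P_{N-t}F$. For $t\le N/2$ we have $|F_t|\le H_{N-t}\le Ch/h_R\le CW_r$. If $k+1<K$, then $F_{t_{k+1}}=P_{t_k}F_{t_{k+1}+t_k}$ with $t_{k+1}+t_k\le N/2$. So $F_{t_{k+1}}$ is $(r_k,W_{r_k})$-regular by Lemma \ref{BM}. This also holds for $k+1=K$, since then $W_{r_k}\asymp1$. Define
\[
a_k=Q_{t_k}H_{N-t_k}(x),\qquad b_k=Q_{t_k}W_{r_k}(x),
\]
with $H_0=1$. The second inequality of Lemma \ref{block} gives
\begin{equation}\label{tele}
|Q_{t_{k+1}}F_{t_{k+1}}(x)-Q_{t_k}F_{t_k}(x)|\le C2^{-k\kappa}b_k .
\end{equation}
For $F=1$ this reads $|a_{k+1}-a_k|\le C2^{-k\kappa}b_k$. By Lemma \ref{BM}, $P_{t_{k+1}-t_k}W_{r_k}\le Ch/h_R\le CH_{N-t_k}$. As $W_{r_{k+1}}\le CW_{r_k}$, the first inequality of Lemma \ref{block} gives
\[
b_{k+1}\le Ca_k+C2^{-k\kappa}b_k.
\]
Also $a_0\le Cb_0\le CW_1(x)=CU_N(x)$. Therefore $b_{k+1}\le CU_N(x)+C\sum_{j\le k}2^{-j\kappa}b_j$, and Gronwall's lemma yields
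\begin{equation}\label{bk}
b_k\le CU_N(x),\qquad 0\le k\le K.
\end{equation}

\emph{The harmonic function.} Multiply \eqref{bk} by $h_R(x)$ and let $N\to\infty$ with $k$ fixed. Since $h_R(x)\ge ch_R(z)$ once $R\ge|x-z|$, Fatou's lemma gives $Q_mh_{\sqrt m}(x)\le Ch_1(x)$ for $m=4^k$. Apply Lemma \ref{block} with $F=h$ and $W=h_{\sqrt m}$, recalling that $P_th=h$. We obtain
\[
|Q_nh(x)-Q_mh(x)|\le Cm^{-\kappa}h_1(x),\qquad 2m\le n\le17m.
\]
So $V$ exists, $\sup_nQ_nh\le Ch_1$, and
\begin{equation}\label{Vrate}
|V-Q_mh|\le Cm^{-\kappa}h_1,\qquad m=4^k.
\end{equation}
Harmonicity follows by dominated convergence, because $h_1$ is a $1$-weight. Lemma \ref{block} also gives $|Q_mh-h|\le Cm^{-\kappa}h_{\sqrt m}$. If $\delta(x)\ge2$, choose $\sqrt m\in[\delta(x)/4,\delta(x)/2]$ and use Harnack's inequality to get \eqref{Vh}. If $\delta(x)<2$, \eqref{Vh} follows from $V\le Ch_1$.

\emph{The limit theorem.} Let $m=4^j\le N/4$. Summing \eqref{tele} over $k\ge j$ and using \eqref{bk},
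\[
|Q_NF(x)-Q_mF_m(x)|\le Cm^{-\kappa}U_N(x).
\]
Put $G_t=P_tF/h$, so that $F_m=hG_{N-m}$. Let $z\in D$ and $u=|z-x|$. Lemma \ref{BM} with $W=1$ and the bound on $\partial_t\hat\psi_t$ show that $|G_N(x)|\le C/h_R(x)$ and
\[
|G_{N-m}(z)-G_N(x)|\le C\big((u+\sqrt m)/R\big)^\alpha/h_R(x)\qquad\text{if }u\le R.
\]
We always have $h(z)\le C(1+u)^ph_1(x)$. If $u>R$, then $|F_m(z)|\le1\le Cu^pU_N(x)$. In both cases,
\[
|F_m(z)-h(z)G_N(x)|\le CU_N(x)(1+u)^p\min\big(1,(u+\sqrt m)/R\big)^\alpha .
\]
Apply $Q_m$ and use \eqref{Vrate}:
\[
\frac{|Q_NF(x)-V(x)G_N(x)|}{U_N(x)}\le Cm^{-\kappa}+C\,\E\Big[(1+|S_m|)^p\min\Big(1,\frac{|S_m|+\sqrt m}{\sqrt N}\Big)^\alpha\Big].
\]
The right side does not depend on $x$ or $F$. It tends to $0$ when $N\to\infty$ and then $m\to\infty$. If $q>p$, the expectation is at most $Cm^{q/2}N^{-\min(\alpha,q-p)/2}$, and we take $m$ of the order of a small power of $N$. This proves \eqref{CLT} for $n\ge16$. For bounded $n$ it is trivial, as $U_n\ge c$. \qed

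\subsection{Proof of Theorem \ref{T1}}
Apply Lemma \ref{glue} with $\Omega_t=D$, $x'=x$, $y'=y$ and
\[
\Theta=V(x)/h(x),\quad\check\Theta=\check V(y)/h(y),\quad U=CU_n(x),\quad\check U=CU_n(y).
\]
For $n/8\le k\le n$ we have $\Theta\beta_k(1)\le CV(x)/h_{\sqrt k}(x)\le CU_n(x)$. The function $\ell^{d/2}\phi_\ell(\cdot-w)$ is bounded by $C$ and has Lipschitz constant at most $C\ell^{-1/2}$. So the hypotheses follow from \eqref{CLT} for $S_n$ and $-S_n$, with $\ee=C\max_{n/8\le k\le n}\ee_k$. This proves the theorem for large $n$. For bounded $n$ both terms on the left are bounded and $U_n\ge c$. \qed

\section{Proofs for moving domains}\label{S7}

Let $(\Omega,x,y)$ be admissible, and translate so that $x=0$. We use $\mu_k$ and $\beta_t$ from Section \ref{S5}, with $x'=x+e$ and $y'=y+e$. Write $z\preceq z'$, and say that $z'$ is above $z$, if $z'-z\in\Gamma$. \emph{Increasing} refers to this order. Note that $z\preceq\lambda e$ whenever $|z|\le\lambda$. By (M1) and (M2), a path survives as long as it stays above $\sqrt t\,e$.

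Fix a horizon $16\le N\le n$ and its grid. Let $P_k$ and $Q_k$ now be the transition operators over the $k$-th block of the Brownian motion and of the walk, killed outside $\Omega$. They act on functions on $\R^d$, and by (M1) they preserve nonnegative increasing functions. For $0\le F\le1$ put $F_k=P_k\cdots P_{K-1}F$ and $F_K=F$. For $F=1$ we denote this function by $H_k$. Let $U=\beta_N(1)$. No constant below depends on $N$ or $\Omega$.

We use two elementary facts about a time interval $[t,t']$ of length comparable to $r^2$.

\emph{Lifting.} Take a set of surviving Brownian paths with total increment of norm at most $br$, and add to each a linear drift with total displacement $\lambda re$, $\lambda>0$. The new paths survive, by (M1). By the Cameron--Martin formula, their probability is at least $c_{b,\lambda}$ times that of the original set.

\emph{Joining.} If $|z-w|\le br$ and the $r$-neighborhood of the segment $[z,w]$ lies in $\Omega_u$ for all $u\in[t,t']$, then $\psi^\Omega(t,z;t',w)\ge c_br^{-d}$.

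\subsection{Estimates for Brownian motion}
For $A\ge2$ put $f_k=H_k(2r_ke)$ and $g_k=H_k(Ar_ke)\ge f_k$. Started at $2r_ke$ at time $t_k$, Brownian motion has probability at least $c_A\in(0,1)$ of staying above $\sqrt t\,e$ during the block and ending above $Ar_{k+1}e$. Hence $f_k\ge c_Ag_{k+1}$. In particular $f_{k+1}\le Lf_k$, where $L=1/c_2$ does not depend on $A$. So $g_j\le c_A^{-1}L^{j-k}g_k$ for $j\ge k$, and the numbers $\bar g_k=\max_{k\le j\le K}L^{k-j}g_j$ satisfy
\begin{equation}\label{gbar}
g_k\le\bar g_k\le c_A^{-1}g_k,\qquad\bar g_{k+1}\le L\bar g_k,\qquad\bar g_K=1.
\end{equation}

Choose $q\ge3$ with $L(2/3)^{q-1}\le1/2$. This is the number $q$ in Theorem \ref{T2}. Define
\[
W_k(z)=\bar g_k(1+|z|/r_k)^q,\qquad W_k'(z)=\bar g_k(1+|z|/r_k)^{q-1}.
\]
Let $Y$ be the Brownian increment over the $k$-th block. The $L^q$ norm of $1+|z+Y|/r_{k+1}$ is at most $C+|z|/(2r_k)$, with $C$ independent of $A$. Fix $A$ so large that this is at most $\frac23(1+|z|/r_k)$ for $|z|\ge Ar_k$. Then
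\begin{equation}\label{lyap}
P_kW_{k+1}(z)\le\tfrac12W_k(z),\qquad P_kW'_{k+1}(z)\le\tfrac12W'_k(z),\qquad |z|\ge Ar_k.
\end{equation}
For $|z|\le Ar_k$, monotonicity gives $H_k(z)\le g_k$. Backward induction from $k=K$ therefore shows that
\begin{equation}\label{HW}
H_k\le W'_k\le W_k\quad\text{on }\R^d.
\end{equation}
We will also use the bound $W_{k+1}(z+w)\le CW_k(z)(1+|w|/r_k)^q$.

Let $\mathcal B_k=\bar B((A+1)r_ke,r_k)$. Its points are above $Ar_ke$, so $H_k\ge c\bar g_k$ on $\mathcal B_k$. Put
\[
m_k(z)=\inf_{w\in\mathcal B_{k+1}}\psi^\Omega(t_k,z;t_{k+1},w),\qquad
\bar m_k(z)=m_k(z)\int_{\mathcal B_{k+1}}H_{k+1}(w)\,dw.
\]
Clearly $\bar m_k\le H_k$.

\begin{lemma}\label{drift}
There is $C_1\ge1$, and for each $\ee>0$ there is $C_\ee\ge1$, such that
\[
P_kW_{k+1}\le\tfrac12W_k+C_1H_k,\qquad H_k\le\ee W_k+C_\ee\bar m_k.
\]
\end{lemma}

\begin{proof}
Let $b\ge A$ and $|z|\le br_k$. Let $E$ be the event that the increment over the first half of the block has norm at most $br_k$. Let $u(z)$ be the probability that $E$ occurs and the path from $(t_k,z)$ survives this half. Lift these paths by $(2b+5)r_ke$. The $r_k$-neighborhoods of their endpoints, and that of $\mathcal B_{k+1}$, lie in the convex set $r_{k+1}e+\Gamma$. This set is contained in $\Omega_t$ throughout the block. Joining over the second half gives $m_k(z)\ge c_br_k^{-d}u(z)$, and so $\bar m_k(z)\ge c_b\bar g_{k+1}u(z)$.

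The paths in $E$ contribute at most $C_b\bar g_{k+1}u(z)$ to $P_kW_{k+1}(z)$. By the Cauchy--Schwarz and Chebyshev inequalities, the others contribute at most $Cb^{-1}W_k(z)$. Hence
\[
H_k(z)\le P_kW_{k+1}(z)\le Cb^{-1}W_k(z)+C_b\bar m_k(z),\qquad|z|\le br_k.
\]
For $|z|>br_k$ we have \eqref{lyap}, and $H_k(z)\le b^{-1}W_k(z)$ by \eqref{HW}. Both claims follow by taking $b$ large.
\end{proof}

Started at $e$ at time $0$, Brownian motion has probability at least $c$ of staying above $\sqrt t\,e$ until time $1$ and ending above $Ae$. Thus
\begin{equation}\label{start}
\bar g_0\le CU.
\end{equation}
Since $\beta_{t_k}(H_k)=U$, Lemma \ref{drift} gives $\beta_{t_{k+1}}(W_{k+1})\le\frac12\beta_{t_k}(W_k)+C_1U$. By induction,
\begin{equation}\label{betaW}
\beta_{t_k}(W_k)\le CU,\qquad0\le k\le K.
\end{equation}
The cases $k=K-1$ and $k=K$, with \eqref{gbar}, show that
\begin{equation}\label{doubling}
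\beta_{N/4}(1)\le C\beta_N(1),\qquad\int|z|\,\beta_N(dz)\le C\sqrt N\,\beta_N(1).
\end{equation}

The next lemma shows that the conditioned motion forgets its starting point.

\begin{lemma}\label{memory}
There is $\gamma<1$ such that, for each $F$ with $0\le F\le1$, there are numbers $\omega_k$ with $|\omega_k|\le C$ and $|F_k-\omega_kH_k|\le C\gamma^{K-k}W_k$.
\end{lemma}

\begin{proof}
Take $\ee=1/(16C_1)$ in Lemma \ref{drift}, and put $C_2=C_\ee$ and $\lambda=1/(4C_1C_2)$. Suppose that $|G|\le H_{k+1}+\lambda W_{k+1}$ and that $\int_{\mathcal B_{k+1}}G\le0$. Then
\[
P_k(H_{k+1}+\lambda W_{k+1}-G)\ge\bar m_k\ge(H_k-\ee W_k)/C_2,\qquad P_k(H_{k+1}+\lambda W_{k+1}+G)\ge0.
\]
These two inequalities and Lemma \ref{drift} give
\begin{align*}
\Big|P_kG+\frac{H_k}{2C_2}\Big|&\le\Big(1-\frac1{2C_2}\Big)H_k+\lambda P_kW_{k+1}+\frac{\ee}{C_2}W_k\\
&\le\Big(1-\frac1{4C_2}\Big)H_k+\frac34\lambda W_k\le\gamma(H_k+\lambda W_k),
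\end{align*}
where $\gamma=1-1/(4C_2)$. If $\int_{\mathcal B_{k+1}}G>0$, apply this to $-G$. Starting from $\omega_K=0$, backward induction produces $\omega_k$ with $|F_k-\omega_kH_k|\le\gamma^{K-k}(H_k+\lambda W_k)$ and $|\omega_k-\omega_{k+1}|\le\gamma^{K-k-1}$. Now use \eqref{HW}.
\end{proof}

\subsection{Comparison with the walk}
Couple the increments over the $k$-th block by Lemma \ref{couple}. Put
\[
\eta=\eta_k=1+(t_{k+1}-t_k)^{1/2-\kappa_0},\qquad\Delta_\eta G(z)=G(z+\eta e)-G(z-\eta e).
\]
On $\mathcal G$, conditions (M1) and (M3) have two consequences. If the walk from $z$ survives the block, then so does the Brownian motion from $z+\eta e$, and it ends above the walk. If the Brownian motion from $z-\eta e$ survives, then so does the walk from $z$, and it ends above the Brownian motion.

Let $F$ be increasing with $0\le F\le1$. Then $F_{k+1}$ is increasing and at most $W_{k+1}$. Bounding the contribution of $\mathcal G^c$ by \eqref{UI}, we get
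\[
F_k(z-\eta e)-Cr_k^{-\kappa}W_k(z)\le Q_kF_{k+1}(z)\le F_k(z+\eta e)+Cr_k^{-\kappa}W_k(z).
\]
Since $F_k$ is increasing, this implies
\begin{equation}\label{QF}
|Q_kF_{k+1}-F_k|\le\Delta_\eta F_k+Cr_k^{-\kappa}W_k.
\end{equation}
A shift of size $C\eta$ changes $W_k$ and $W_{k+1}$ by a factor of at most $1+Cr_k^{-\kappa}$. So the same coupling gives $Q_kW_{k+1}(z)\le P_kW_{k+1}(z+\eta e)+Cr_k^{-\kappa}W_k(z)$. By Lemma \ref{drift},
\begin{equation}\label{QW}
Q_kW_{k+1}\le\big(\tfrac12+Cr_k^{-\kappa}\big)W_k+C_1H_k+C_1\Delta_\eta H_k.
\end{equation}

The functions $\Delta_\eta F_k$ need not be small pointwise, but they are small on average. Put $b_k=\mu_{t_k}(W_k)$. We claim that, for $1\le k<K$ and every increasing $G$ with $0\le G\le W_k$,
\begin{equation}\label{smooth}
\mu_{t_k}(\Delta_\eta G)\le Cr_k^{-\kappa}b_{k-1}.
\end{equation}
As $\Delta_\eta G\ge0$, we may ignore the killing during block $k-1$. Let $\ell$ be the length of that block, and couple over it. On $\mathcal G$ we have $|S_\ell-B_\ell|\le\eta$, so $\Delta_\eta G(z+S_\ell)\le\Delta_{2\eta}G(z+B_\ell)$. Moreover
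\[
\E\Delta_{2\eta}G(z+B_\ell)=\int G(z+w)\big(\phi_\ell(w-2\eta e)-\phi_\ell(w+2\eta e)\big)\,dw\le C\frac{\eta}{r_k}W_{k-1}(z).
\]
By \eqref{UI}, $\mathcal G^c$ contributes at most $Cr_k^{-\kappa}W_{k-1}(z)$. Integrating against $\mu_{t_{k-1}}$ proves \eqref{smooth}.

Put $a_k=\mu_{t_k}(H_k)$ and $\rho_k=C2^{-k\kappa}(b_k+b_{k-1})$. For $1\le k<K$, \eqref{QF}--\eqref{smooth} give
\[
|\mu_{t_{k+1}}(F_{k+1})-\mu_{t_k}(F_k)|\le\rho_k,\qquad|a_{k+1}-a_k|\le\rho_k,\qquad b_{k+1}\le\tfrac12b_k+C_1a_k+\rho_k.
\]
Also $a_1\le b_1$, and $b_0+b_1\le C\bar g_0\le CU$ by \eqref{start}. So $u_k=\max_{j\le k}b_j$ satisfies
\[
u_k\le\tfrac12u_k+CU+C\sum_{j<k}2^{-j\kappa}u_j.
\]
Gronwall's lemma gives $b_k\le CU$ for all $k\le K$. Consequently $\Theta_N=a_K/U\le C$, and
\begin{equation}\label{tele2}
|\mu_N(F)-\mu_{t_j}(F_j)|\le C2^{-j\kappa}U,\qquad1\le j\le K.
\end{equation}

Take $j=\lceil K/2\rceil$ and integrate the bound of Lemma \ref{memory} against $\mu_{t_j}$ and $\beta_{t_j}$. Using $b_j\le CU$, \eqref{betaW}, and \eqref{tele2} for both $F$ and $1$, we obtain
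\[
\mu_N(F)=\omega_j\mu_N(1)+O(N^{-\kappa}U),\qquad\beta_N(F)=\omega_j\beta_N(1)+O(N^{-\kappa}U).
\]
Therefore, for every increasing $F$ with $0\le F\le1$,
\begin{equation}\label{CLT2}
|\mu_N(F)-\Theta_N\beta_N(F)|\le CN^{-\kappa}\beta_N(1).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
For bounded $m$ we have $\beta_m(1)\ge c$, so $\Theta_m\le C$ for all $m\le n$. Let $N\ge64$ and $m=t_{K-1}$. Apply \eqref{CLT2} at the horizon $m$ to the function $H_{K-1}$. Together with \eqref{tele2} and \eqref{doubling}, this gives
\[
\mu_N(1)=\mu_m(H_{K-1})+O(N^{-\kappa}U)=\Theta_mU+O(N^{-\kappa}U).
\]
Thus $|\Theta_N-\Theta_{t_{K-1}}|\le CN^{-\kappa}$. Summing along powers of $4$ yields $|\Theta_m-\Theta_{m'}|\le Cm^{-\kappa}$ for all $m\le m'\le n$. Admissibility is preserved by time reversal, so everything proved so far holds with checks.

Let $F=\ell^{d/2}\phi_\ell(\cdot-w)$ and $\Psi(z)=\pi/2+\arctan(e\cdot(z-w)/\sqrt\ell)$. Since $e\cdot u\ge\frac23|u|$ for $u\in\Gamma$, both $C\Psi$ and $F+C\Psi$ are increasing when $C$ is a large constant. They are also nonnegative and bounded. Hence \eqref{CLT2} holds for $F$. By \eqref{doubling}, Lemma \ref{glue} applies with $\Theta_n$, $\check\Theta_n$, $\ee=Cn^{-\kappa}$ and the mass bounds $C\beta_n(1)$, $C\check\beta_n(1)$. It gives
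\begin{equation}\label{almost}
\big|\mu_n(\{y\})-\hbar\,\Theta_n\check\Theta_n\,\psi^\Omega(0,x+e;n,y+e)\big|\le Cn^{-\kappa}n^{-d/2}\beta_n(1)\check\beta_n(1).
\end{equation}

It remains to bound the heat kernel from below. Let $N=\lfloor n/4\rfloor$. By \eqref{doubling} and $|x-y|\le|e|\sqrt n$, there is a constant $b$ such that $\bar B(x,b\sqrt n)$ carries at least half of the mass of each of $\beta_N$ and $\check\beta_N$. Lift the corresponding paths by $(b+2)\sqrt n\,e$. They now end in a ball whose $\sqrt n$-neighborhood lies in $x+\sqrt n\,e+\Gamma$, and hence in every $\Omega_t$. Joining over $[N,n-N]$ gives
\[
\psi^\Omega(0,x+e;n,y+e)\ge cn^{-d/2}\beta_N(1)\check\beta_N(1)\ge cn^{-d/2}\beta_n(1)\check\beta_n(1).
\]
Divide \eqref{almost} by the kernel and replace $\Theta_n\check\Theta_n$ by $\Theta_m\check\Theta_m$. \qed

\subsection{Proof of Theorem \ref{T3}}
The laws of $X-v$ under $\PP_v$, $v\in\mathcal K$, are centered and $(\Lambda,a-v)$-lattice. By continuity and compactness they form a regular class of every order. Put $\Omega_t=D-tv$. The triple $(\Omega,x,x)$ is admissible: (M1) holds because $\Gamma\subset\Gamma_0\cup\{0\}$, (M2) follows from \eqref{segment} and (M1), and (M3) holds because $\bar B(e,|v|)\subset\Gamma_0$. The change of measure gives
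\[
\PP(x+S_n=y,\ \tau_x>n)=e^{-nI(v)}\,\PP_v\big(S_n-nv=0,\ x+S_k-kv\in\Omega_k\text{ for all }k\le n\big).
\]
Moreover $\psi^\Omega(0,x+e;n,x+e)=((2\pi n)^d\det\Sigma_v)^{-1/2}\pi^v_n(x+e,y+e)$, and the factors in Theorem \ref{T2} are $\Theta^v_m(x)$ and $\check\Theta^v_m(y)$. This proves the main formula and the upper bounds on the factors.

Let $m'=\min(m,\lfloor c\delta(x)\rfloor)$, with $c$ so small that $m'|v|\le\delta(x)/2$. For large $\delta(x)$, Kolmogorov's inequality shows that the numerator and the denominator of $\Theta^v_{m'}(x)$ are both $1-O(1/\delta(x))$. Since $|\Theta^v_m(x)-\Theta^v_{m'}(x)|\le C(m')^{-\kappa}$, the bound on $\Theta_m^v(x)-1$ follows. For bounded $\delta(x)$ it is trivial.

Finally, let $u\in\Gamma_0$ be an atom of $X$, so that $\PP_v(X=u)\ge c$ on $\mathcal K$. The pair $(x+ju,y+ju)$ satisfies \eqref{segment}, and $\delta(x+ju)\ge cj$. Forcing the first $j$ steps to equal $u$, and using that the denominator of $\Theta^v_m$ is increasing, we get $\Theta^v_m(x)\ge c^j\Theta^v_m(x+ju)$. For a large fixed $j$ and all large $m$, the last factor is at least $1/2$. For bounded $m$, use $\PP_v(\tau_x>m)\ge c^m$. The argument for $\check\Theta^v_m(y)$ is the same. \qed

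\begin{thebibliography}{99}
\bibitem{BR} R.~N. Bhattacharya and R. Ranga Rao, \emph{Normal approximation and asymptotic expansions}, Wiley, 1976.
\bibitem{Bo} A.~A. Borovkov, New limit theorems in boundary problems for sums of independent terms, \emph{Sibirsk. Mat. Zh.} 3 (1962).
\bibitem{Ca} F. Caravenna, A local limit theorem for random walks conditioned to stay positive, \emph{Probab. Theory Related Fields} 133 (2005).
\bibitem{CV} N. Champagnat and D. Villemonais, General criteria for the study of quasi-stationarity, \emph{Electron. J. Probab.} 28 (2023).
\bibitem{DSW} D. Denisov, A. Sakhanenko and V. Wachtel, First-passage time asymptotics over moving boundaries for random walk bridges, \emph{J. Appl. Probab.} 55 (2018).
\bibitem{DW15} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015).
\bibitem{DW19} D. Denisov and V. Wachtel, Alternative constructions of a harmonic function for a random walk in a cone, \emph{Electron. J. Probab.} 24 (2019).
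\bibitem{Do} R.~A. Doney, Local behaviour of first passage probabilities, \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{Du} J. Duraj, Random walks in cones: the case of nonzero drift, \emph{Stochastic Process. Appl.} 124 (2014).
\bibitem{DRTW} J. Duraj, K. Raschel, P. Tarrago and V. Wachtel, Martin boundary of random walks in convex cones, \emph{Ann. H. Lebesgue} 5 (2022).
\bibitem{GZ} F. G\"otze and A.~Yu. Zaitsev, Bounds for the rate of strong approximation in the multidimensional invariance principle, \emph{Theory Probab. Appl.} 53 (2009).
\bibitem{GX} I. Grama and H. Xiao, Local limit theorems for conditioned random walks by the heat kernel approximation, arXiv:2509.14009.
\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, \emph{Ast\'erisque} 336 (2011).
\bibitem{HM} M. Hairer and J.~C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, \emph{Progr. Probab.} 63, Birkh\"auser, 2011.
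\bibitem{JK} D. Jerison and C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982).
\bibitem{MS} S. Mustapha and M. Sifi, Discrete harmonic functions in Lipschitz domains, arXiv:1901.00637.
\bibitem{PPS} D.~C. Pham, M. Peign\'e and D.~T. Son, A local limit theorem for nonlattice multidimensional random walks in cones, arXiv:2603.26228.
\bibitem{RT} K. Raschel and P. Tarrago, Boundary behavior of random walks in cones, arXiv:1803.09253.
\bibitem{Ta} A. Tarasov, Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints, arXiv:2610.33612.
\bibitem{Va03} N.~Th. Varopoulos, Marches al\'eatoires et th\'eorie du potentiel dans les domaines lipschitziens, \emph{C. R. Math. Acad. Sci. Paris} 337 (2003).
\bibitem{Va14} N.~Th. Varopoulos, The central limit theorem in Lipschitz domains, \emph{Boll. Unione Mat. Ital.} 7 (2014).
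\bibitem{VW} V.~A. Vatutin and V. Wachtel, Local probabilities for random walks conditioned to stay positive, \emph{Probab. Theory Related Fields} 143 (2009).
\end{thebibliography}

\end{document}
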